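\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\w}{\mathbf w}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\binom{2n}{n}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{High powers of $n$ dividing the central binomial coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford and Konyagin proved that, when $\ell$ is fixed, the integers $n$ with $n^\ell\mid\bn$ have a positive density $c_\ell$. We prove that the number of such $n\le x$ is asymptotic to $c_\ell x$ uniformly for $\ell\le \log x/(\log\log x)^{1000}$. This becomes false if $1000$ is replaced by $1$. We also show that the count is $xc_\ell^{1+o(1)}$ for all $\ell=o(\log x/\log\log x)$, and that the least $n>1$ with $n^\ell\mid\bn$ is at most $\ell^{(2+o(1))\ell}$.
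\end{abstract}

\maketitle

\section{Introduction}

The number $\bn$ is always a multiple of $n+1$, but only sometimes a multiple of $n$. Pomerance \cite{Pom} bounded the upper density of the $n$ with $n\mid\bn$ by $1-\log2$, and conjectured that their lower density is positive. Sanna \cite{San} lowered the upper bound. Put
\[
N_\ell(x)=\#\Big\{n\le x: n^\ell\,\Big|\,\bn\Big\}.
\]
Ford and Konyagin \cite[Theorem 1]{FK} settled the conjecture by showing that
\begin{equation}\label{FK1}
N_\ell(x)\sim c_\ell x\qquad(\ell\text{ fixed},\ x\to\infty),
\end{equation}
where $c_\ell>0$ is an explicit expectation for the Poisson--Dirichlet distribution. With $\rho$ the Dickman function, they also proved \cite[Theorem 2]{FK} that, as $\ell\to\infty$,
\begin{equation}\label{FK2}
c_\ell\sim\rho\Big(2\ell+1-\log(2\ell\log(2\ell))-\frac{\log\log(2\ell)}{\log(2\ell)}\Big)=\ell^{-(2+o(1))\ell}.
\end{equation}

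Their theorem does not say how large $x$ must be in terms of $\ell$. Later work has dealt with divisors of $\bn$ built from $n+1,\ldots,n+k$ \cite{Pom2,Sot}, and with analogues of the coprimality theorem of \cite{FK} for other fixed parameters \cite{CY}. We know of no earlier version of \eqref{FK1} with a specified range of uniformity in $\ell$. Our main result gives one which is best possible up to a power of $\log\log x$.

\begin{thm}\label{main}
If $\ell$ is sufficiently large and $\log x\ge\ell(\log\ell)^{1000}$, then
\[
N_\ell(x)=c_\ell x\Big(1+O\Big(\frac1{\log\ell}\Big)\Big)
\]
with an absolute implied constant. Consequently, as $x\to\infty$,
\[
N_\ell(x)\sim c_\ell x\quad\text{uniformly for}\quad 1\le\ell\le\frac{\log x}{(\log\log x)^{1000}}.
\]
\end{thm}

We have not tried to reduce the exponent $1000$. It cannot be replaced by $1$: for $\ell=\lfloor\log x/\log\log x\rfloor$ we have $c_\ell x=x^{-1+o(1)}$, whereas $N_\ell(x)\ge1$. For the remaining values of $\ell$ we prove the following.

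\begin{thm}\label{wide}
For each $\eps>0$ there are $\ell_0$ and $A$ such that, for all $\ell\ge\ell_0$,
\begin{enumerate}
\item[(a)] $N_\ell(x)\ge x\ell^{-(2+\eps)\ell}$ for every $x\ge1$;
\item[(b)] $N_\ell(x)\le x\ell^{-(2-\eps)\ell}$ for every $x\ge\ell^{A\ell}$.
\end{enumerate}
\end{thm}

Thus $N_\ell(x)=xc_\ell^{1+o(1)}$ whenever $\ell=o(\log x/\log\log x)$. It is natural to expect $N_\ell(x)\sim c_\ell x$ in all of this range, but we do not prove that. Theorem \ref{wide} also determines the order of $\log n_\ell$, where $n_\ell$ is the least $n>1$ with $n^\ell\mid\bn$ (sequence A282346 in \cite{OEIS}):
\begin{equation}\label{least}
\ell^{(1+o(1))\ell}\le n_\ell\le\ell^{(2+o(1))\ell}.
\end{equation}
The upper bound follows from (a), and is the size that \eqref{FK2} predicts. The lower bound is elementary and is explained below.

\subsection{Heuristics}
Let $\chi(t)=1$ if $\{t\}\ge\frac12$, and $\chi(t)=0$ otherwise. By Kummer's theorem, the exponent of a prime $p$ in $\bn$ is the number of carries
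\[
\kappa_p(n)=\sum_{j\ge1}\chi(n/p^j).
\]
Call $n$ \emph{admissible} if $n^\ell\mid\bn$. If $p^v\|n$, the terms with $j\le v$ or $p^j>2n$ vanish. Hence
\begin{equation}\label{size}
p^{v(\ell+1)}\le2n\qquad(n\text{ admissible},\ p^v\|n).
\end{equation}
An admissible $n>1$ is therefore at least $2^\ell$, and it divides the least common multiple of the integers up to $(2n)^{1/(\ell+1)}$. So $\ell\ll\log n\ll(2n)^{1/(\ell+1)}$, which gives the lower bound in \eqref{least}.

For $n$ near $x$, we expect $\kappa_p(n)$ to behave like the number of heads in $\log x/\log p$ tosses of a coin. The condition $\kappa_p(n)\ge\ell$ is then in doubt only when $\log x/\log p$ is within about $\sqrt\ell$ of $2\ell$. A typical admissible number should be $Qm$, where $Q$ is a product of about $\sqrt\ell$ such primes (ignoring logarithms) and $m$ has only smaller prime factors.

In \cite{FK} the carries belonging to the large prime factors of $n$ are shown to be jointly equidistributed. In our range this is impossible, because the primes dividing $Q$ have about $\ell^{3/2}$ possible carries, and this may far exceed the number of binary digits of $n$. However, only the sums $\kappa_p(n)$ are being tested, and few of them lie very close to $\ell$. A sieve turns this observation into an approximation by trigonometric polynomials which involve few carries at each scale.

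From \cite{FK} we take the treatment of small primes (Section \ref{sec:small}) and the Fourier expansion of the carries. Our cancellation comes from $m$, through an estimate of Harper \cite{Har} (Section \ref{sec:exp}). In Section \ref{sec:rel} we show that few of the frequencies $\sum\lam_{p,j}/p^j$ lie on major arcs. The sieve is in Section \ref{sec:carry}. It borrows the graded truncations of Brun's sieve (compare \cite{FH}) and the idea of sandwiching a threshold function between polynomials \cite{DGJSV}. The theorems are proved in Sections \ref{sec:main} and \ref{sec:wide}.

\section{Smooth numbers and small prime factors}\label{sec:small}

We write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from $t$ to $\ZZ$, and $\omega(n)$ for the number of distinct prime factors of $n$. Put $L=\log\ell$. Until the end of Section \ref{sec:main}, $\ell$ is sufficiently large, $\log x\ge\ell L^{1000}$, and implied constants are absolute. Define
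\begin{gather*}
u_0=\lceil2\ell+L^2\sqrt\ell\,\rceil,\qquad u_1=\lfloor2\ell-L^2\sqrt\ell\rfloor,\\
z=x^{1/(\ell L^4)},\qquad y_0=x^{1/u_0},\qquad y_1=x^{1/u_1},\qquad Y=x^{1/\ell}=z^{L^4},\\
r=\lfloor L^4\sqrt\ell\rfloor,\qquad K=\ell^9,\qquad k_0=\lfloor L^{60}\rfloor,\qquad\eta=L^{-130},\qquad\delta=L^{-200}.
\end{gather*}
We often use without comment that
\[
\log z\ge L^{990}\log\log x.
\]
In particular, the prime number theorem gives
\begin{equation}\label{pnt}
\sum_{a<p\le b}\frac1p=\log\frac{\log b}{\log a}+O(\ell^{-20})\qquad(z\le a\le b).
\end{equation}
By \eqref{size}, the prime factors of an admissible $n\le x$ are at most $Y$. The primes in $(y_0,y_1]$ are called \emph{critical}. The letters $E,I,Q$ always denote squarefree integers whose prime factors lie in $(z,Y]$.

Let $\cS(X,y)$ be the set of positive integers up to $X$ with no prime factor above $y$, let $\Psi(X,y)$ be its size, and write $u=\log X/\log y$. Hildebrand \cite{Hil} proved that
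\begin{equation}\label{hild}
\Psi(X,y)=X\rho(u)\Big(1+O\Big(\frac{\log(u+1)}{\log y}\Big)\Big)\qquad(e^{(\log\log X)^2}\le y\le X).
\end{equation}
We have $\rho(u)=u^{-(1+o(1))u}$ and $0\le-\rho'(u)/\rho(u)\ll\log(u+1)$ for $u>1$; see \cite[Ch. III.5]{Ten}. Therefore
\begin{equation}\label{psi}
\Psi(x,y_0)\ge xe^{-3\ell L},\qquad \Psi(x,x^{1/j})\ll e^{O((u_0-j)L)}\Psi(x,y_0)\quad(\ell\le j\le u_0).
\end{equation}

Let $\alpha(X,y)$ be the solution $a$ of $\sum_{p\le y}\log p/(p^a-1)=\log X$. It decreases with $X$ and increases with $y$, and $y^{1-\alpha(X,y)}\asymp u\log(u+1)$ for $\log X<y\le X$ \cite[Lemma 2]{HT}. Put $\alpha=\alpha(x,y_0)$. Then $0.99<\alpha<1$. Also $p^{1-\alpha}\ll\ell L$ for $p\le y_1$, and $p^{1-\alpha}\le\ell^3$ for $p\le Y$. By \eqref{pnt},
\begin{equation}\label{mass}
\sum_{p\text{ critical}}p^{-\alpha}\ll L^3\sqrt\ell,\qquad\sum_{z<p\le Y}p^{-\alpha}\le\ell^4.
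\end{equation}
For a function $f\ge0$ on the primes in $(z,Y]$, put $f(Q)=\prod_{p\mid Q}f(p)$ and
\[
M(f;X,y)=\sum_Qf(Q)\Psi(X/Q,y),\qquad\sigma(f)=\sum_{z<p\le Y}f(p)p^{-\alpha}.
\]

\begin{lem}\label{perturb}
Let $y_0\le y\le Y$, let $f,f'\ge0$, and let $d$ be a positive integer. Then
\begin{gather*}
M(f;x/d,y)\ll d^{-\alpha}M(f;x,y),\\
0\le M(f+f';x,y)-M(f;x,y)\ll(e^{\sigma(f')}-1)M(f;x,y).
\end{gather*}
\end{lem}

\begin{proof}
La Bret\`eche and Tenenbaum \cite[Th\'eor\`eme 2.4(i)]{BT} showed that $\Psi(X/d,y)\ll d^{-\alpha(X,y)}\Psi(X,y)$ for $2\le y\le X$. Hence $\Psi(X/d,y)\ll d^{-\alpha}\Psi(X,y)$ for all $X\le x$, the case $X<y$ being trivial. This gives the first claim. The difference in the second is at most $\sum_{I>1}f'(I)M(f;x/I,y)$, and we apply the first claim to each term.
\end{proof}

The next lemma is a variant of \cite[Proposition 1]{FK}.

\begin{lem}\label{small}
The number of $n\le x$ which have a divisor $p^v\le z$ with $v\ge1$ and $\kappa_p(n)<\ell v$ is $O(xe^{-\ell L^3})$.
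\end{lem}

\begin{proof}
Fix $p$ and put $N=\lfloor\log x/\log p\rfloor$, so that $\ell v\le N/10$. Cover $[1,x]$ by at most $2x/p^N$ complete residue systems modulo $p^N$. The last base-$p$ digit of $n$ is $0$. In a complete system the next $N-1$ digits are independent. Each is at least $p/2$ with probability at least $1/3$, and then produces a carry. So $p$ accounts for $O(xp^{-1}e^{-cN})$ integers, for some absolute $c>0$. The sum over $p\le z$ is
\[
\ll xe^{-c\ell L^4/2}\sum_{p\le z}\frac{\log p}{p\log x}\ll xe^{-\ell L^3}.\qedhere
\]
\end{proof}

\section{Exponential sum estimates}\label{sec:exp}

For real $\beta$ and $X\ge1$, define the height
\[
H(\beta,X)=\min_{q\ge1}\max(q,X\|q\beta\|).
\]
Dirichlet's theorem gives $H(\beta,X)\le\sqrt X$. A minimizing $q$ is coprime to the integer nearest to $q\beta$.

\begin{lem}\label{harper}
If $\sqrt x\le X\le x$ and $y_0\le y\le Y$, then
\[
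\sum_{m\in\cS(X,y)}e(m\beta)\ll\Psi(X,y)(\log x)^4H(\beta,X)^{-1/4}.
\]
\end{lem}

\begin{proof}
Let $\beta=a/q+\gamma$ with $(a,q)=1$, and put $T=q(1+|\gamma|X)$. Harper's Theorem 1 in \cite{Har} bounds the sum by $O(\Psi(X,y)T^{-1/2+3(1-\alpha(X,y))/2}\log^4X)$, provided that $\log^3X\le y\le X^{1/3}$ and $T^2y^3\le X/4$. If $H=H(\beta,X)\le X^{0.48}$, we apply this with the minimizing $q$, for which $H\le T\le2H$.

Otherwise choose $q\le X^{0.55}$ with $|q\gamma|\le X^{-0.55}$. Then $q>X^{0.48}$, and so $|\gamma|X\le1$. For $3\le y\le\sqrt X$, Fouvry and Tenenbaum \cite[Th\'eor\`eme 13]{FT} give the bound
\[
\ll X(1+|\gamma|X)(\log X)^3\big(y^{1/2}X^{-1/4}+q^{-1/2}+(qy/X)^{1/2}\big)\ll X^{0.8}.
\]
This suffices, since $\Psi(X,y)\ge X^{0.99}$ by \eqref{hild}.
\end{proof}

We need to vary some further factors without changing the height. Put
\[
H_I(\theta)=H(I\theta,x/I),\qquad\Delta_I(\theta)=\min\big(1,(\log x)^{40}/H_I(\theta)\big)^\delta.
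\]

\begin{lem}\label{expsum}
Given $I\le x^{1/50}$ and $\theta$, there is a positive integer $q\le\sqrt x$ such that, for all positive integers $D\le x^{1/50}$ and all $y\in[y_0,Y]$,
\[
\bigg|\sum_{m\in\cS(x/ID,y)}e(IDm\theta)\bigg|\le(q,D)^{2\delta}\Delta_I(\theta)\Psi(x/ID,y).
\]
\end{lem}

\begin{proof}
Put $\beta=I\theta$ and $X=x/I$. Let $q$ attain $H=H(\beta,X)$, and let $q'$ attain $H'=H(D\beta,X/D)$. There are integers $a,a'$ with $(a,q)=1$ and
\[
\Big|\beta-\frac aq\Big|\le\frac H{qX},\qquad\Big|\beta-\frac{a'}{q'D}\Big|\le\frac{H'}{q'X}.
\]
If the two fractions differ, then $X\le2DHH'$, so that $H'\ge X^{1/4}\ge H^{1/2}$. If they are equal, then $q\le q'(q,D)$ and $X\|q\beta\|\le qH'/q'$, so that $H\le(q,D)H'$. In both cases $H'\ge H^{1/2}/(q,D)$. By Lemma \ref{harper}, the sum divided by $\Psi(x/ID,y)$ has modulus at most $\min(1,(q,D)^2(\log x)^{40}/H)^{1/8}$. Now lower the exponent $1/8$ to $\delta$.
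\end{proof}

\section{Relations between reciprocals of prime powers}\label{sec:rel}

The \emph{places} of a prime $p\in(z,Y]$ are the powers $P=p^j\le x/z$ with $j\ge2$. The places of $I$ are those of its prime factors. When $P$ and $p$ occur together, $P$ is a place of $p$. For an integer vector $\lam=(\lam_P)$ indexed by places of $I$, put
\[
\theta(\lam)=\sum_P\frac{\lam_P}P.
\]
A prime has at most one place in any interval $[U,zU)$. Also,
\begin{equation}\label{tail}
\sum_{P\ge U}\frac{|\lam_P|}P\le\frac{2\omega(I)\max|\lam_P|}U.
\end{equation}

\subsection{Generic products of primes}\mbox{}

\medskip\noindent\textbf{Definition.} An integer $E$ with $1\le\omega(E)\le k_0$ is \emph{bad} if some nonzero $\lam$, indexed by the places of $E$ and with entries in $[-4K,4K]$, satisfies one of the following. Here $P$ is the least place with $\lam_P\ne0$.
\begin{enumerate}
\item[(i)] $|\theta(\lam)|<z^{-1/2}/P$.
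\item[(ii)] For some positive integer $q\le z^\eta$, we have $qE|\theta(\lam)|\ge\frac12$ and $\|qE\theta(\lam)\|<Y^{-10}$.
\end{enumerate}
We call $Q$ \emph{generic} if it has no bad divisor.

\begin{lem}\label{bad}
We have $\sum_{E\text{ bad}}E^{2\delta-\alpha}\le z^{-\eta}$.
\end{lem}

\begin{proof}
Since $E^{1+2\delta-\alpha}\le(\ell^3Y^{2\delta})^{k_0}\le z^{\eta/2}$, it is enough to show that $\sum1/E\ll z^{-2\eta}$. Write $P=p^j$ and fix $E/p$. The sum over $E/p$ will cost a factor of at most $L^{k_0}$.

In case (i), \eqref{tail} shows that $|\lam_P+p^j\beta|\le2z^{-1/2}$, where $\beta$ is the sum of the terms of $\theta(\lam)$ with places in $(P,zP)$. This sum has at most one term for each prime factor of $E/p$, and none for $p$. There are $\ell^{O(k_0)}$ choices for $(j,\lam_P,\beta)$. Each confines $p$ to an interval $[U,U+O(Uz^{-1/2})]$ with $U\ge z$, on which $\sum1/p\ll z^{-1/2}$. This is acceptable.

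In case (ii) we use divided differences, as is usual when counting integer points near a curve \cite{HS}. Let $i_0=\lceil(k_0+12)L^4\rceil\le2L^{64}$. By \eqref{tail} we have $qE/P\ge1/z$, and so $j\le i_0$. Discarding all places with exponent above $i_0$ changes $qE\theta(\lam)$ by at most $Y^{-10}$. Fix $q$ and the remaining entries of $\lam$, which can be done in $z^\eta\exp(O(L^{125}))$ ways. Then $\|f(p)\|\le2Y^{-10}$, where
\[
f(t)=\beta t+c\sum_{i=j}^{i_0}a_it^{1-i}.
\]
Here $\beta$, $c=qE/p$ and the integers $a_i$ are fixed, with $|a_i|\le4K$ and $a_j\ne0$.

Consider $p\in(U,2U]$, where $z\le U\le Y$. We may assume that $F=c|a_j|U^{1-j}$ lies in $[1/z,Y^{k_0}]$. Let $d\ge2$ be least with $FU^{-d}\le U^{-1}$. Then $d\le i_0$ and $FU^{-d}\ge U^{-3}$. In
\[
\frac{f^{(d)}(t)}{d!}=(-1)^dc\sum_{i=j}^{i_0}a_i\binom{i+d-2}dt^{1-i-d}
\]
the binomial coefficients lie between $1$ and $4^{i_0}\le z^{1/10}$. So the first term dominates, and
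\[
U^{-4}\le|f^{(d)}(t)|/d!\le\tfrac12U^{-1/2}\qquad(U\le t\le2U).
\]
Suppose that $t_0<\cdots<t_d$ are integers in $(U,2U]$ with $\|f(t_a)\|\le2Y^{-10}$, and put $V=\prod_{a<b}(t_b-t_a)$. The divided difference $\sum_af(t_a)/\prod_{b\ne a}(t_a-t_b)$ is a value of $f^{(d)}/d!$. It is also within $2(d+1)Y^{-10}$ of a multiple of $1/V$. That multiple cannot be $0$, and so $V\ge U^{1/2}$. Hence $t_d-t_0\ge z^{1/(2i_0^2)}\ge z^{4\eta}$, and the solutions in $(U,2U]$ have reciprocal sum $O(i_0z^{-4\eta})$. Summing over $O(\log x)$ values of $U$ and over the choices made above completes the proof.
\end{proof}

\subsection{Counting relations}
For generic $I$, the approximate value of $\theta(\lam)$ almost determines $\lam$.

\begin{lem}\label{decode}
Let $I$ be generic with $\omega(I)\le r$, and let $\lam$ be indexed by some set of places of $I$, all at most $U$. For each such place let $v_P:\ZZ\to[0,1]$ be supported on $[-2K,2K]$. Suppose that $\sum_{h\ne0}v_P(h)\le\tau_p$, where $\sum_{p\mid I}\tau_p\le L^{13}$. If $W\ge1$ and $\mathcal J$ is an interval of length $W/U$, then
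\[
\sum_{\theta(\lam)\in\mathcal J}\prod_Pv_P(\lam_P)\le2\exp\Big(L^{13}\Big(2+\frac{\log W}{\log z}\Big)\Big).
\]
\end{lem}

\begin{proof}
Each prime has at most $2+\log W/\log z$ places in $(U/Wz,U]$. Summing freely over the entries there gives the exponential factor. It remains to bound the sum by $2$ when $|\mathcal J|\le1/(zP)$ for every place $P$ involved.

Call $\lam$ \emph{dense at $P$} if it has more than $k_0/2$ nonzero entries in the window $[P,zP)$. Suppose that two solutions $\lam,\lam'$ first differ at $P$, and that neither is dense at $P$. The part of $\lam-\lam'$ in this window involves at most $k_0$ primes. Genericity and \eqref{tail} then give
\[
|\theta(\lam)-\theta(\lam')|\ge\frac{z^{-1/2}}P-\frac{8Kr}{zP}>\frac1{zP},
\]
which is impossible.

Given a solution, mark the window at its first dense place, then the window at the first dense place beyond that window, and so on. The solution is not dense at any unmarked place. It is therefore determined by the marked windows and its entries in them. The dense vectors on one window have total weight at most $2^{-k_0/2}\prod_p(1+2\tau_p)\le\ell^{-3}$, and each unmarked entry has weight at most $1$. There are at most $\ell^2$ places, so the sum is at most $(1+\ell^{-3})^{\ell^2}\le2$.
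\end{proof}

This does not control relations modulo $1$ between the numbers $I/P$ with small $P$. For those we use a symmetrization inequality of a familiar kind. We write $sA$ for the $s$-fold sumset of $A$.

\begin{lem}\label{holder}
Let $\mu_1,\mu_2,\ldots$ be finitely supported nonnegative measures on $\RR$, symmetric about $0$. For any $A\subset\RR$,
\[
(\mu_1*\mu_2)(A)^2\le\mu_1^{*2}(A-A)\,\mu_2^{*2}(A-A).
\]
If $A=-A$ and $s$ is a power of $2$, then $(\mu_1*\cdots*\mu_s)(A)^s\le\prod_{i=1}^s\mu_i^{*s}(sA)$.
\end{lem}

\begin{proof}
Sum over atoms $a$ of $\mu_1$ and $b$ of $\mu_2$ with $a+b\in A$. By Cauchy's inequality,
\[
(\mu_1*\mu_2)(A)^2\le\sum\mu_1(a)\mu_2(b)\frac{\mu_1(A-b)}{\mu_2(A-a)}\cdot\sum\mu_1(a)\mu_2(b)\frac{\mu_2(A-a)}{\mu_1(A-b)}.
\]
As $A-b\subset a+A-A$, the first sum is at most $\sum_a\mu_1(a)\mu_1(a+A-A)=\mu_1^{*2}(A-A)$. The second is similar. The last claim follows by induction, on applying the first to the two halves of the convolution.
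\end{proof}

From now on $\lam$ has entries in $[-K,K]$ unless we say otherwise. For $\w=(w_p)_{p\mid I}$ with $0<w_p\le1$, put
\[
\w(\lam)=\prod_{P:\,\lam_P\ne0}\frac{w_p}{|\lam_P|},\qquad|\w|^2=\sum_{p\mid I}w_p^2.
\]

\begin{lem}\label{arcs}
Let $I$ be generic with $1\le k=\omega(I)\le r$. Suppose that $\sum w_p\le2L^{10}$, and put $R=z^{\delta k}$. Write $H=H_I(\theta(\lam))$.
\begin{enumerate}
\item[(a)] We have $\sum_{H>R}\w(\lam)\Delta_I(\theta(\lam))\le\exp(-L^{500})$.
\item[(b)] If $k\le k_0$, then $H>R$ for every $\lam\ne0$.
\item[(c)] If $k>k_0$, then $\sum_{H\le R}\w(\lam)\le\exp(3k+k^2L^{-23}|\w|^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v_P(0)=1$, let $v_P(h)=w_p/|h|$ for $0<|h|\le K$, and let $v_P(h)=0$ otherwise. Lemma \ref{decode} applies with $\tau_p=20Lw_p$. The vectors on the places up to $U$ have total weight at most $\exp(L^{13}\log U/\log z)$. If $H\le T$, then $\theta(\lam)$ is within $T/x$ of
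\[
\mathcal F_T=\{a/(qI):a\in\ZZ,\ 1\le q\le T\},
\]
a set whose points are at least $1/(IT^2)$ apart.

(a) Let $T\ge R$, so that $\log(zIT)\ll L^{204}\log T$. We claim that
\[
\sum_{H\le T}\w(\lam)\le\exp\Big(O\Big(L^{13}\frac{\log(zIT)}{\log z}\Big)\Big)\le T^{\delta/4}.
\]
If $8IT^3>x$, this holds even for the sum over all $\lam$. Otherwise fix the entries at the places up to $zIT^2$. By \eqref{tail} they determine the relevant point of $\mathcal F_T$. Lemma \ref{decode}, with $U=x$ and $W=2T$, deals with the other entries and proves the claim. For $H>R$ we have $\Delta_I\le H^{-4\delta/5}$. Dyadic summation now bounds the sum in (a) by $O(\delta^{-1}R^{-\delta/2})$, which is enough.

(b) Let $q\le R\le z^\eta$. If $qI|\theta(\lam)|<\frac12$, the failure of (i) gives $(x/I)\|qI\theta(\lam)\|\ge z^{1/2}$, because all places are at most $x/z$. Otherwise the failure of (ii) gives $(x/I)\|qI\theta(\lam)\|\ge xY^{-k-10}$. Both bounds exceed $R$.

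(c) Put
\[
P_0=YR,\qquad P_1=Y^{2k},\qquad P_2=z^{k^2L^{-25}}.
\]
Since $L^{60}<k\le r$, we have $P_0<P_1<P_2<x/R$. Let $\mu_0,\mu_1,\mu_2$ be the measures which put mass $\w(\lam)$ at $\theta(\lam)$, as $\lam$ runs over the vectors on the places in $[1,P_0]$, $(P_0,P_1]$ and $(P_1,P_2]$ respectively. Let $A=\mathcal F_R+[-z/P_2,z/P_2]$.

If $H\le R$, the part of $\theta(\lam)$ from the places up to $P_2$ lies in $A$ and determines the relevant point of $\mathcal F_R$. By Lemma \ref{decode}, the possible entries beyond $P_2$ then have total weight at most $e^k$. The total mass of $\mu_0$ is also at most $e^k$. Applying Lemma \ref{holder} to translates of $A$, we obtain
\begin{equation}\label{split}
\sum_{H\le R}\w(\lam)\le e^{2k}\big(\mu_1^{*2}(2A)\,\mu_2^{*2}(2A)\big)^{1/2}.
\end{equation}

The measure $\mu_2^{*2}$ is supported within $4Kk/P_1$ of $0$, while the nonzero points of $2\mathcal F_R$ have modulus at least $1/(IR^2)$. So only the part $[-2z/P_2,2z/P_2]$ of $2A$ contributes. The function $v_P*v_P$ is largest at $0$, where its value lies in $[1,1+4w_p^2]$. Its other values sum to $O(L^2w_p)$. Divide it by its value at $0$ and apply Lemma \ref{decode} with $U=P_2$ and $W=4z$. This gives
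\begin{equation}\label{middle}
\mu_2^{*2}(2A)\le\exp(k+4k^2L^{-25}|\w|^2).
\end{equation}

For $\mu_1$, choose a power of two $s$ with $kL^{-30}\le s<2kL^{-30}$. Divide the prime factors of $I$ into $s$ groups of at most $2L^{30}$ primes, and write $\mu_1=\nu_1*\cdots*\nu_s$ accordingly. Lemma \ref{holder} gives
\[
\mu_1^{*2}(2A)\le\prod_{i=1}^s\nu_i^{*2s}(2sA)^{1/s}.
\]
A point of $2sA$ is within $2sz/P_2$ of some $a/(qI)$, where $q$ is the least common multiple of $2s$ integers up to $R$. No prime power above $P_0$ divides $qI$. An atom of $\nu_i^{*2s}$ has the form $\theta(\lam)$ with $|\lam_P|\le2sK<z$. If $\lam\ne0$, the largest place with a nonzero entry divides the reduced denominator of $\theta(\lam)$, and this place exceeds $P_0$. Hence $\theta(\lam)\ne a/(qI)$, and
\[
\Big|\theta(\lam)-\frac a{qI}\Big|\ge\frac1{P_1^{2L^{30}}R^{2s}I}>\frac{2sz}{P_2}.
\]
In the last step we used $kL^{34}\le k^2L^{-26}$. Thus only $\lam=0$ contributes.

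The real function $f(t)=\sum_{0<|h|\le K}e(ht)/|h|$ has mean $0$ and modulus at most $20L$. By Hoeffding's lemma,
\[
v_P^{*2s}(0)=\int_0^1(1+w_pf)^{2s}\le\int_0^1\exp(2sw_pf+sw_p^2f^2)\le\exp(O(s^2L^2w_p^2)).
\]
A prime has at most $2kL^4$ places up to $P_1$, and so $\mu_1^{*2}(2A)\le\exp(O(k^2L^{-24}|\w|^2))$. Together with \eqref{split} and \eqref{middle}, this proves (c).
\end{proof}

Define $J$ by $2^J\le\sqrt\ell<2^{J+1}$. Call $\lam$ \emph{full} if every prime factor of $I$ has a place with a nonzero entry. Put
\[
W_I(\lam)=\sum_\w\w(\lam)e^{-\ell|\w|^2/36},
\]
where the sum is over the $\w$ with all $w_p\in\{1,2^{-1},\ldots,2^{-J}\}$ and $\sum w_p\le L^7$.

\begin{prop}\label{key}
If $I$ is generic and $1\le k=\omega(I)\le r$, then
\[
\sum_{\lam\text{ full}}W_I(\lam)\Delta_I(\theta(\lam))\le\frac1\ell\Big(\frac k{L^7\sqrt\ell}\Big)^k.
\]
\end{prop}

\begin{proof}
There are at most $L^k$ vectors $\w$, so the case $k\le k_0$ follows from Lemma \ref{arcs}(a),(b). Let $k>k_0$ and fix $\w$. Call $p$ light if $w_p\le L/\sqrt\ell$, and heavy otherwise. Put $w_p'=L^{10}/k$ for light $p$, and $w_p'=w_p$ for heavy $p$. Then $w_p\le w_p'\le1$ and $\sum w_p'\le2L^{10}$. For full $\lam$,
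\[
\w(\lam)\le\w'(\lam)\prod_{p\text{ light}}\frac k{L^9\sqrt\ell}.
\]
By Lemma \ref{arcs}(a),(c) and the bound $k^2\le\ell L^8$,
\[
\sum_\lam\w'(\lam)\Delta_I(\theta(\lam))\le\exp\Big(5k+\frac\ell{72}\sum_{p\text{ heavy}}w_p^2\Big).
\]
After we multiply by $e^{-\ell|\w|^2/36}$, each heavy prime supplies a factor of at most $e^{-L^2/72}\le k/(L^9\sqrt\ell)$. The whole sum is therefore at most $(e^5k/(L^8\sqrt\ell))^k$. This is enough, since $k>k_0$.
\end{proof}

\section{Detecting carries}\label{sec:carry}

Fix a sign $\pm$. The plus sign will give the upper bound in Theorem \ref{main}, and the minus sign the lower bound. Let $\psi$ be the convolution, on $\RR/\ZZ$, of the indicator of $[\frac12\mp\ell^{-3},1\pm\ell^{-3}]$ with the probability density proportional to $\cos^{2K}(\pi t)$. Then $\psi$ is a trigonometric polynomial of degree at most $K$, with
\[
0\le\psi\le1,\qquad\hat\psi(0)=\tfrac12\pm2\ell^{-3},\qquad|\hat\psi(h)|\le\frac1{\pi|h|}\ \ (h\ne0),\qquad\pm(\psi-\chi)\ge-e^{-\ell^3}.
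\]
Let $\epsilon_p$ be $0$ for the minus sign, and the number of powers of $p$ in $(x/z,2x]$ for the plus sign. Given $n$, take independent Bernoulli variables $\xi_P$ with means $\psi(n/P)$, and put
\[
S_p(n)=\epsilon_p+\sum_{P\text{ place of }p}\xi_P\qquad(z<p\le Y).
\]
Define $S_p^*$ in the same way, with all the means equal to $\hat\psi(0)$. If $p\mid n$ and $n\le x$, then
\begin{equation}\label{couple}
\pm(S_p(n)-\kappa_p(n))\ge0\quad\text{with probability at least }1-e^{-\ell^2}.
\end{equation}

A critical prime has at least $\ell$ places, and $S_p(n)\le3\ell$. For such $p$ let $F_p$ be the indicator of $[\ell,3\ell]$. For the other primes in $(z,Y]$, let
\[
F_p(s)=\ell^{-10}e^{\pm s/\sqrt\ell}\big/\E e^{\pm S_p^*/\sqrt\ell}.
\]
If $p$ has $N$ places, Hoeffding's lemma gives $\E e^{\pm(S_p^*-\E S_p^*)/\sqrt\ell}\le e^{N/(8\ell)}$. For $p\le y_0$ we have $N\ge u_0-2$. For $p>x^{1/(j+1)}$, where $\ell\le j<u_1$ is an integer, we have $N\le j$ and $\E S_p^*\le j/2+2$. It follows that
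\begin{align}
F_p(s)&\ge1&&(\text{minus sign},\ p\le y_0,\ s\le\ell),\label{Fminus}\\
F_p(s)&\ge\exp\Big(\frac{2\ell-j}{4\sqrt\ell}\Big)&&(\text{plus sign},\ p>x^{1/(j+1)},\ \ell\le j<u_1,\ s\ge\ell).\label{Fplus}
\end{align}
Put
\[
G_Q(n)=\prod_{p\mid Q}\E F_p(S_p(n)),\qquad g(p)=\E F_p(S_p^*).
\]
We shall show that $G_Q$ may be replaced by $g(Q)$ on average. The first step is to majorize the threshold function at every scale up to $\sqrt\ell$.

\begin{lem}\label{majorants}
There are functions $U_0\le U_1\le\cdots\le U_J$ on $\ZZ$, with $U_0$ the indicator of $[\ell,3\ell]$, such that
\[
U_i(s)=\int_{|t|\le2^{-i-1}}\hat U_i(t)e(ts)\,dt,\qquad\int|\hat U_i|\ll L,\qquad\sum_s(U_i(s)-U_0(s))\ll2^iL.
\]
\end{lem}

\begin{proof}
For $i=0$ this is the usual bound for the Dirichlet kernel. Let $\phi(v)$ be the probability density on $\RR$ proportional to $v^{-4}\sin^4(\pi v/4)$, and put $\Phi(v)=\int_{|v|}^\infty t\phi(t)\,dt$. Then $\Phi(v)\asymp(1+|v|)^{-2}$ and $\Phi'(v)=-v\phi(v)$. So both $\phi$ and $\Phi$ have bounded Fourier transforms supported on $[-\frac12,\frac12]$.

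For $i\ge1$ let $B_i$ be the convolution of the indicator of $[\ell,3\ell]$ with $2^{-i}\phi(2^{-i}v)$, and let
\[
\Phi_i(s)=\Phi(2^{-i}(s-\ell))+\Phi(2^{-i}(s-3\ell)).
\]
We have $\Phi_i\le\Phi_{i+1}$, and $|B_i-U_0|\le C\Phi_i$ for an absolute $C$. The functions $U_i=B_i+2Ci\Phi_i$ are therefore increasing in $i$ and at least $U_0$. The remaining properties follow from $|\hat B_i(t)|\ll\min(\ell,1/|t|)$ and $i\le L$.
\end{proof}

Put $b_i=\lceil2^iL^5\rceil$. Let $\nu(p)=L^3$ for critical $p$, and $\nu(p)=L^3\ell^{-10}$ otherwise.

\begin{lem}\label{sieve}
There are functions $g_1,\ldots,g_J\ge g$ on the primes in $(z,Y]$, with $g_i(p)\ll L$ and $\sigma(g_i-g)\ll2^iL^4$, for which the following holds. If $\omega(Q)\le r$ and $\cN$ is a finite set of integers, then
\[
\Big|\sum_{n\in\cN}G_Q(n)-g(Q)|\cN|\Big|\le\sum_{\substack{I\mid Q\\I>1}}\nu(I)g(Q/I)\Sigma(I)+\sum_{i=1}^J2^{-b_i}\sum_{I\mid Q}\nu(I)g_i(Q/I)\Sigma(I),
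\]
where $\Sigma(1)=|\cN|$ and, for $I>1$,
\[
\Sigma(I)=\sum_{\lam\text{ full}}W_I(\lam)\Big|\sum_{n\in\cN}e(n\theta(\lam))\Big|.
\]
\end{lem}

\begin{proof}
For critical $p$ we use the functions $U_i$ of Lemma \ref{majorants}. For other $p$ we take every $U_i$ to be $F_p$. In a product over primes, the factor at $p$ is evaluated at $S_p(n)$. By the \emph{mean} of a factor we understand its expectation at $S_p^*$. Let $\bar U_i$ be the mean of $U_i$, so that $\bar U_0=g(p)>0$, and put
\[
\gamma_i=\bar U_{i-1}/\bar U_i,\qquad D_i=U_{i-1}-\gamma_iU_i,\qquad V_i=(U_i-U_{i-1})+(1-\gamma_i)U_i.
\]
Then $|D_i|\le V_i$, the mean of $D_i$ is $0$, and the mean of $V_i$ is $2(\bar U_i-\bar U_{i-1})$. Both functions vanish when $p$ is not critical. Define $g_i=g+5(\bar U_i-\bar U_0)$. The point masses of $S_p^*$ are $O(\ell^{-1/2})$ for critical $p$, so $g_i-g\ll2^iL/\sqrt\ell$. With \eqref{mass}, this gives the stated bounds for $g_i$.

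\smallskip\noindent\emph{Truncation.} Let $A$ be a set of primes. Expand $\prod_AU_{i-1}=\prod_A(D_i+\gamma_iU_i)$, and group the terms having at least $b_i$ factors $D_i$ according to the first $b_i$ of these factors. Within a group, every other prime contributes $\gamma_iU_i$ or $U_{i-1}$, and both lie in $[0,U_i]$. Hence, with $B$ running over subsets of $A$,
\begin{equation}\label{brun}
\Big|\prod_AU_{i-1}-\sum_{|B|<b_i}\prod_BD_i\prod_{A\setminus B}\gamma_iU_i\Big|\le\sum_{|B|=b_i}\prod_BV_i\prod_{A\setminus B}U_i.
\end{equation}
Starting from $\cT_J(A)=\prod_AU_J$ and $\cR_J(A)=0$, define
\begin{align*}
\cT_{i-1}(A)&=\sum_{|B|<b_i}\cT_i(A\setminus B)\prod_BD_i\prod_{A\setminus B}\gamma_i,\\
\cR_{i-1}(A)&=\sum_{|B|=b_i}\cT_i(A\setminus B)\prod_BV_i+\sum_{|B|\le b_i}\cR_i(A\setminus B)\prod_BV_i.
\end{align*}
By \eqref{brun} and downward induction, $|\prod_AU_i-\cT_i(A)|\le\cR_i(A)$ for all $i$ and $A$. Taking $A$ to be the set of prime factors of $Q$, we get
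\begin{equation}\label{sandwich}
|G_Q(n)-\E\cT_0(A)|\le\E\cR_0(A).
\end{equation}

Now unfold the recursion. It shows that $\cT_0(A)=\mathcal X_0$ and $\cR_0(A)=\mathcal X_1+\cdots+\mathcal X_J$, where $\mathcal X_i$ is a sum over disjoint subsets $B_1,\ldots,B_J$ of $A$. These satisfy $|B_j|\le b_j$ for $j<i$, $|B_j|=b_j$ for $j=i$, and $|B_j|<b_j$ for $j>i$. The summand is a product over $p\in A$, in which the factor at $p$ is
\[
V_j\quad(p\in B_j,\ j\le i),\qquad\frac{\bar U_i}{\bar U_{j-1}}D_j\quad(p\in B_j,\ j>i),\qquad\frac{\bar U_i}{\bar U_J}U_J\quad(\text{other }p).
\]
Write each factor as its mean plus a centred part, and multiply out. Let $I$ be the product of the primes at which the centred part is taken.

\smallskip\noindent\emph{The centred parts.} For critical $p$, the centred part is an integral of the functions $e(ts)-\E e(tS_p^*)$ against a measure of total variation $O(L)$. Here $|t|\le2^{-j}$ if $p\in B_j$, and $|t|\le2^{-J}$ if $p$ is in no $B_j$. We have
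\[
\E e(tS_p(n))=e(t\epsilon_p)\prod_P\big(1+(e(t)-1)\psi(n/P)\big).
\]
Let $w_p$ be the least element of $\{1,2^{-1},\ldots,2^{-J}\}$ which is at least $\min(1,3|t|)$. Then $w_p\le\max(6|t|,2^{-J})$. Since $|t|\le\frac12$, the constant coefficient of $1+(e(t)-1)\psi$ has modulus at most $e^{-t^2}$, and the $h$-th coefficient has modulus at most $2|\sin\pi t|/(\pi|h|)\le e^{-t^2}w_p/|h|$.

Multiply out over the places of $p$, of which there are at least $\ell$. The term $\lam=0$ is $\E e(tS_p^*)$, and centring removes it. The coefficient of any other $e(n\theta(\lam))$ has modulus at most
\[
2e^{-\ell w_p^2/36}\prod_{\lam_P\ne0}\frac{w_p}{|\lam_P|}.
\]
If $p$ is not critical, then $\E F_p(S_p(n))=\ell^{-10}\prod_P(1+c(\psi(n/P)-\hat\psi(0)))$ with $|c|\le2/\sqrt\ell$. So the same bound holds with $w_p=2^{-J}$ and an extra factor $\ell^{-10}$. The truncations ensure that
\[
\sum_{p\mid I}w_p\le6\sum_{j=1}^Jb_j2^{-j}+6r2^{-J}\le L^7.
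\]
Thus the expected product of the centred parts, summed over $n\in\cN$, has modulus at most $\Sigma(I)\prod_{p\mid I}O(\nu(p)/L^2)$.

\smallskip\noindent\emph{Summation.} In $\mathcal X_0$, a prime not dividing $I$ contributes $g(p)$ if it is in no $B_j$, and $0$ otherwise. In particular, the terms with $I=1$ sum to $g(Q)$.

In $\mathcal X_i$ with $i\ge1$, insert the factor $2^{|B_i|-b_i}=1$. After taking absolute values, drop the conditions on the sizes of the $B_j$. A prime not dividing $I$ then contributes at most $\bar U_i+4\sum_{j\le i}(\bar U_j-\bar U_{j-1})=g_i(p)$ in total.

In either case, a prime dividing $I$ has $J+1$ possible positions, and so contributes at most $\nu(p)$. The lemma now follows from \eqref{sandwich}.
\end{proof}

Let $\sum^*$ denote a sum over generic $Q$ with $\omega(Q)\le r$.

\begin{prop}\label{replace}
Let $y_0\le y\le Y$, let $d\le x^{1/100}$ be a positive integer, and let $a\in\{1,2\}$. Then
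\[
\sideset{}{^*}\sum_Qa^{\omega(Q)}\bigg|\sum_{m\in\cS(x/dQ,y)}G_Q(dQm)-g(Q)\Psi(x/dQ,y)\bigg|\ll\frac{d^{2\delta-\alpha}}\ell M(ag;x,y).
\]
In particular,
\begin{equation}\label{crude}
\sideset{}{^*}\sum_Qa^{\omega(Q)}\sum_{m\in\cS(x/dQ,y)}G_Q(dQm)\ll d^{2\delta-\alpha}M(ag;x,y).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{sieve} to the set of numbers $dQm$, and write $Q=IQ'$ and $g_0=g$. Note that $I$ is generic and that $dQ\le x^{1/50}$. Fix $I$ and $\lam$. By Lemma \ref{expsum}, there is a $q\le\sqrt x$, independent of $Q'$, such that the exponential sum in $\Sigma(I)$ is at most
\[
d^{2\delta}(q,Q')^{2\delta}\Delta_I(\theta(\lam))\Psi(x/dIQ',y).
\]
The factor $(q,Q')^{2\delta}$ changes the weight $ag_i$ only at primes dividing $q$, and $L\sum_{p\mid q,\,p>z}p^{2\delta-\alpha}\le1$. So Lemma \ref{perturb} gives
\[
\sum_{Q'}a^{\omega(Q')}g_i(Q')(q,Q')^{2\delta}\Psi(x/dIQ',y)\ll(dI)^{-\alpha}e^{2\sigma(g_i-g)}M(ag;x,y).
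\]
For $I=1$ we use this with $q=1$.

Next sum over $\lam$ by Proposition \ref{key}, and then over $I$. As $\sigma(\nu)\ll L^6\sqrt\ell$ by \eqref{mass}, the terms with $I>1$ produce a factor of at most
\[
\frac1\ell\sum_{k\ge1}\frac{(2\sigma(\nu))^k}{k!}\Big(\frac k{L^7\sqrt\ell}\Big)^k\ll\frac1\ell.
\]
The first claim follows, because $\sum_{i\ge1}2^{-b_i}e^{O(2^iL^4)}\ll1/\ell$. Lemma \ref{perturb} then yields \eqref{crude}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

For either sign put $M=M(g;x,y_0)$, and call a quantity \emph{negligible} if it is $O(M/\ell)$. By \eqref{psi}, $M\ge\Psi(x,y_0)\ge xe^{-3\ell L}$.

Let $\cB$ be the set of integers $d>1$ which are products of bad numbers and of prime powers $p^v>z$ with $v\ge2$. Over these prime powers, $\sum p^{-0.9v}\ll z^{-1/3}$. Hence Lemma \ref{bad} gives
\begin{equation}\label{Bsum}
\sum_{d\in\cB}d^{2\delta-\alpha}\ll z^{-\eta}.
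\end{equation}
In particular, only $O(x^{1-\delta/50})$ integers $n\le x$ have a divisor $d\in\cB$ with $d>x^{1/100}$. This is negligible, and we ignore such divisors below.

\subsection{The main term}
By Lemma \ref{perturb}, Lemma \ref{bad} and \eqref{mass}, the terms of $M$ in which $Q$ is not generic, or has a non-critical prime factor, are negligible. So are those with $\omega(Q)\ge r$, since their sum is at most
\begin{equation}\label{many}
2^{-r}M(2g;x,y_0)\ll2^{-r}e^{O(L^3\sqrt\ell)}\Psi(x,y_0).
\end{equation}

\begin{lem}\label{mainterm}
There is a number $C_\ell>0$, independent of $x$ and of the sign, such that $M=C_\ell x(1+O(1/L))$.
\end{lem}

\begin{proof}
For $1/u_0<t\le1/u_1$, let $\varphi(t)$ be the probability of at least $\ell$ heads in $\lfloor1/t\rfloor-1$ tosses of a fair coin. Put $f(p)=\varphi(\log p/\log x)$ for critical $p$, and $f(p)=0$ otherwise.

We have $g(p)-f(p)\ll\ell^{-2}$ unless $p$ is critical and $x/z<p^j\le2x$ for some $j$. In that case the difference is $O(\ell^{-1/2})$. There are $O(L^2\sqrt\ell)$ possible $j$, and by \eqref{pnt} the primes belonging to each have reciprocal sum $O(1/(\ell L^4))$. Hence
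\[
\sigma(|g-f|)\ll\frac1\ell+\ell^{-1/2}\cdot\ell L\cdot\frac{L^2\sqrt\ell}{\ell L^4}\ll\frac1L.
\]
Comparing both $f$ and $g$ with $\min(f,g)$ in Lemma \ref{perturb}, we find that $M=(1+O(1/L))M(f;x,y_0)$. We discard the terms with $\omega(Q)\ge r$ as in \eqref{many}. Then \eqref{hild} gives
\[
M=x\Big(1+O\Big(\frac1L\Big)\Big)\sum_{\omega(Q)<r}\frac{f(Q)}Q\,\rho\Big(u_0\Big(1-\frac{\log Q}{\log x}\Big)\Big).
\]

Cut each interval $(1/(j+1),1/j]$, for $u_1\le j<u_0$, into $\ell^8$ equal parts. By \eqref{pnt}, the sum of $1/p$ over the primes with $\log p/\log x$ in one part is $(1+O(\ell^{-2}))\int dt/t$. This remains true if $r$ primes are omitted. On a product of fewer than $r$ parts, the factor $\rho$ varies by a factor $1+O(1/\ell)$. The lemma therefore holds with
\[
C_\ell=\sum_{0\le k<r}\frac1{k!}\int_{(1/u_0,1/u_1]^k}\rho\big(u_0(1-t_1-\cdots-t_k)\big)\prod_{i=1}^k\varphi(t_i)\frac{dt_i}{t_i}.\qedhere
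\]
\end{proof}

\subsection{The upper bound}
Take the plus sign, and let $n\le x$ be admissible. From the part of $n$ made of primes above $y_0$, remove all $p^v\|n$ with $v\ge2$. Then remove bad divisors one at a time until none remains. This writes $n=dQ_1m$, where $d\in\cB\cup\{1\}$, $m\in\cS(x,y_0)$, and $Q_1$ is generic with all prime factors above $y_0$.

Suppose that $\omega(Q_1)\le r$. By \eqref{couple} and \eqref{Fplus}, $G_{Q_1}(n)\ge1-O(1/\ell)$. Proposition \ref{replace} shows that there are at most $(1+O(1/\ell))M$ such $n$ with $d=1$. Those with $d>1$ are negligible, by \eqref{crude} and \eqref{Bsum}.

Now suppose that $\omega(Q_1)>r$, and let $Q$ be the product of the $r$ largest prime factors of $Q_1$. Let $j\le u_1$ be the largest integer for which the least prime factor of $Q$ is at most $x^{1/j}$. Then $j\ge\ell$, and $n/(dQ)\in\cS(x/dQ,x^{1/j})$. By \eqref{couple} and \eqref{Fplus}, $G_Q(n)\gg\exp((u_1-j)L^4/5)$. We use \eqref{crude} with $a=2$ and sum over $d$. The number of these $n$ is
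\[
\ll2^{-r}\sum_{\ell\le j\le u_1}e^{-(u_1-j)L^4/5}M(2g;x,x^{1/j})\ll2^{-r}e^{O(L^3\sqrt\ell)}\Psi(x,y_0),
\]
by Lemma \ref{perturb} and \eqref{psi}. This is negligible, and so $N_\ell(x)\le(1+O(1/\ell))M$.

\subsection{The lower bound}
Take the minus sign. Consider the integers $n=Qm$, where $Q$ is a generic product of fewer than $r$ critical primes and $m\in\cS(x/Q,y_0)$. These are distinct. Give $n$ the weight $G_Q(n)\le1$. By Proposition \ref{replace} and the remarks before Lemma \ref{mainterm}, the total weight is $(1+O(1/\ell))M$. We show that the inadmissible $n$ have negligible weight. For each of them there is some $p^v\|n$ with $\kappa_p(n)<\ell v$, and one of the following holds.
\begin{enumerate}
\item[(1)] $p\mid Q$. Then $G_Q(n)\le e^{-\ell^2}$, by \eqref{couple}.
\item[(2)] $p^v\le z$. These $n$ are negligible by Lemma \ref{small}.
\item[(3)] $p\mid m$, $p^v>z$ and $v\ge2$. We use \eqref{crude} with $d=p^v$, and then \eqref{Bsum}.
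\item[(4)] $z<p\le y_0$, $v=1$, and $Qp$ has a bad divisor $E$. Then $p\mid E$, and $G_Q(n)\le G_{Qp/E}(n)$. We use \eqref{crude} with $d=E$, and then \eqref{Bsum}.
\item[(5)] $z<p\le y_0$, $v=1$, and $Qp$ is generic. By \eqref{couple} and \eqref{Fminus}, $G_Q(n)\le2G_{Qp}(n)$. The number $Qp$ determines $Q$ and $p$. So Proposition \ref{replace} and Lemma \ref{perturb} bound the total weight by $O(M/\ell+M\ell^{-10}\sum_{z<p\le y_0}p^{-\alpha})$, which is negligible.
\end{enumerate}
Hence $N_\ell(x)\ge(1+O(1/\ell))M$.

\subsection{Completing the proof}
The two bounds and Lemma \ref{mainterm} give $N_\ell(x)=C_\ell x(1+O(1/L))$ whenever $\log x\ge\ell L^{1000}$. Letting $x\to\infty$ and using \eqref{FK1}, we see that $c_\ell=C_\ell(1+O(1/L))$. This proves the first assertion of Theorem \ref{main}.

For large $x$, the condition $\ell\le\log x/(\log\log x)^{1000}$ implies that $\log x\ge\ell L^{1000}$. Given $\eps>0$, the relative error is thus below $\eps$ once $\ell$ exceeds some $\ell_1(\eps)$. The finitely many smaller $\ell$ are covered by \eqref{FK1}. \qed

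\section{Proof of Theorem \ref{wide}}\label{sec:wide}

By Theorem \ref{main} and \eqref{FK2}, we may assume that $\log x\le\ell L^{1000}$. Of the earlier parameters we keep only $L=\log\ell$ and $Y=x^{1/\ell}$. We take $\eps$ small and $\ell$ large in terms of $\eps$, and implied constants may depend on $\eps$.

\subsection{The lower bound}
Since $N_\ell(x)\ge1$, we may assume that $x\ge\ell^{(2+\eps)\ell}$. Put
\[
u=\lceil(2+\eps/2)\ell\rceil,\qquad y=x^{1/u}\ge\ell^{1+\eps/6},\qquad\beta=\eps/100.
\]
Let $n$ be the product of a uniformly random set of $u$ primes in $(y/2,y]$. Then $n\le x$. As $\log y\le L^{1000}$, the number of possible $n$ is at least
\[
\Big(\frac y{3u\log y}\Big)^u\ge2x\ell^{-(2+\eps)\ell}.
\]
We show that almost all of them are admissible. These numbers may be too sparse for Harper's estimate, so we use a direct argument.

\begin{lem}\label{sparse}
Fix a prime $p\in(y/2,y]$, and condition on $p\mid n$. If $p\nmid a$ and $\beta u\le j\le(1-\beta)u$, then $\E\,e(an/p^j)\ll y^{-2}$.
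\end{lem}

\begin{proof}
Put $\theta=a/p^{j-1}$. We may generate $n=pmb_1b_2$ as follows. First choose the $u-21$ prime factors of $m$. Split the unused primes at random into two nearly equal sets, and let $b_i$ be a product of ten distinct primes from the $i$-th set. Given $m$ and the splitting, the $b_i$ are independent and uniform on sets $\cB_i\subset[1,y^{10}]$ of size $\gg(y/\log y)^{10}$.

Choose coprime $c,q$ with $1\le q\le y^{15}$ and $|qm\theta-c|\le y^{-15}$. Vinogradov's bilinear estimate (see \cite[Ch. 25]{Dav}) gives
\[
\Big|\sum_{b_1\in\cB_1}\sum_{b_2\in\cB_2}e(b_1b_2m\theta)\Big|^2\ll|\cB_1||\cB_2|\Big(\frac{y^{20}}q+y^{10}+q\Big)\log y.
\]
This is acceptable if $q>y^5$. It is therefore enough to prove that, for each fixed $q\le y^5$,
\begin{equation}\label{ball}
\mathbb P\big(\|qm\theta\|\le y^{-15}\big)\ll\Big(\frac{\log y}y\Big)^{10}.
\end{equation}

Suppose that $|qm\theta-c|\le y^{-15}$ with $c\in\ZZ$, and put $d=m/(c,m)$. The reduced denominator of $q\theta$ is a power of $p$ in $(1,p^j]$, and $p\nmid d$. So $1/(dp^j)\le|q\theta-c/m|\le1/m$, and hence $d\ge m/p^j\ge y^{\beta u/2}$. Thus at least $\beta u/2$ of the prime factors of $m$ do not divide $c$. If $b$ is the product of ten prime factors of $m$, chosen at random, then $(b,c)=1$ with probability $\gg1$.

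When this happens, $c/b$ is a reduced fraction within $y^{-15}/b$ of $q(m/b)\theta$. Given $m/b$, there is at most one such fraction with $b\le y^{10}$, since two would force $1\le y^{-15}(b+b')$. On the other hand, given $m/b$, the number $b$ is uniform on a set of size $\gg(y/\log y)^{10}$. This proves \eqref{ball}.
\end{proof}

Take a real trigonometric polynomial $\phi\le\chi$, depending only on $\eps$, with $\hat\phi(0)\ge\frac12-\beta$. For $p\mid n$ we have
\[
\kappa_p(n)\ge(1+\eps/6)\ell+Z,\qquad Z=\sum_{\beta u\le j\le(1-\beta)u}\big(\phi(n/p^j)-\hat\phi(0)\big).
\]
Expand $Z^4$ in exponentials. There are $O(u^2)$ terms in which the coefficient of each $p^{-j}$ cancels. Lemma \ref{sparse} applies to all the other terms. So, given $p\mid n$, we have $\E Z^4\ll u^2+u^4y^{-2}\ll u^2$, and $\kappa_p(n)<\ell$ with probability $O(u^{-2})$. Since $\sum_p\mathbb P(p\mid n)=u$, the number $n$ is admissible with probability $1-O(1/u)$. This proves (a).

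\subsection{The upper bound}
We prove (b) with $4\eps$ in place of $\eps$. Take a real trigonometric polynomial $\phi\ge\chi$, of degree $D$ say, with $\hat\phi(0)\le\frac12+\eps/10$. Let $t$ be a large even integer depending on $\eps$, and then let $A$ be large in terms of $\eps$ and $t$. Put
\[
b=\lfloor x^{1/((2-\eps)\ell)}\rfloor\ge\ell^{A/3},\qquad k=\lfloor\sqrt\ell\rfloor.
\]
By \eqref{size}, an admissible $n\le x$ is $Qm$, where $m\in\cS(x/Q,b)$ and $Q$ is a product of distinct primes in $(b,Y]$. Over all such $Q$ we have $\sum1/Q\ll1$.

Canfield, Erd\H os and Pomerance \cite{CEP} showed that $\Psi(X,b)=Xv^{-(1+o(1))v}$ as $v=\log X/\log b\to\infty$, uniformly for $b\ge\log^2X$. If $\omega(Q)\le\eps\ell$, then $Q\le x^\eps$. So these $Q$ account for at most $x\ell^{-(2-3\eps+o(1))\ell}$ integers. From now on suppose that $\omega(Q)>\eps\ell$.

Call a set of primes in $(b,Y]$ \emph{free} if
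\[
\Big|\sum_{i=1}^s\frac{h_i}{P_i}\Big|>\frac{b^{-1/2}}{\max P_i}
\]
whenever $1\le s\le t$, the $h_i$ are integers with $0<|h_i|\le tD$, and the $P_i\le2x$ are positive powers of distinct primes in the set. There are at most $Y^k\le e^\ell$ sets of at most $k$ primes.

Suppose that $Q$ has no free set of $k$ prime factors, and fix a maximal free set of its prime factors. Each other $p\mid Q$ satisfies one of $\ell^{O(t)}$ inequalities $|h+p^j\gamma|\le b^{-1/2}$, where $h$ is a nonzero integer and $\gamma$ comes from the fixed set. So $p$ lies in a set of reciprocal sum at most $\ell^{O(t)}b^{-1/2}\le b^{-1/3}$. There are at least $\eps\ell/2$ such $p$. The number of these $n$ is therefore at most $e^\ell xb^{-\eps\ell/6}\le x\ell^{-3\ell}$.

It remains to show, for a fixed free set of $k$ primes, that at most $x\ell^{-4\ell}$ integers $n\le x$ have $\kappa_p(n)\ge\ell$ for every $p$ in the set. For $1\le i\le(2-\eps)\ell-2$, put
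\[
Z_i(n)=\sum_{b^i<P\le b^{i+1}}\big(\phi(n/P)-\hat\phi(0)\big),
\]
where $P$ runs over the powers of these primes. Each prime occurs at most once in $Z_i$, so $Z_i\ll k$. Each prime has at most $(2-\eps)\ell+1$ powers up to $2x$, and all but $O(1)$ of them occur in some $Z_i$. The integers in question therefore satisfy $\sum_iZ_i(n)\ge\eps k\ell/4$. It follows that $Z_i(n)>2k^{3/4}$ for at least $c\ell$ indices $i$ in a single class modulo $3$, where $c>0$ depends on $\eps$ but not on $t$.

By freeness, every frequency in $Z_i^t$ which does not cancel identically has modulus between $b^{-i-3/2}$ and $\frac12$. So the mean of $Z_i^t$ over any $b^{i+2}$ consecutive integers is $O(k^{t/2}+k^tb^{-1/2})=O(k^{t/2})$. Also, $Z_i$ varies by at most $1$ on an interval of length $b^{i-1}$. Hence the set where $Z_i>2k^{3/4}$ is covered by $b$-adic intervals of length $b^{i-1}$, which occupy a proportion $O(k^{-t/4})$ of every $b$-adic interval of length $b^{i+2}$.

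For indices at least $3$ apart, these proportions multiply. There are at most $2^{2\ell}$ sets of indices, so the number of $n$ is at most
\[
2x\cdot2^{2\ell}\big(O(k^{-t/4})\big)^{c\ell}\le x\ell^{-4\ell},
\]
provided that $t\ge40/c$. This completes the proof of Theorem \ref{wide}. \qed

\end{document}
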